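\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The bosonic conditional Entropy Power Inequality\\ without the heat semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the conditional Entropy Power Inequality of De Palma and Trevisan, for every beam-splitter and every squeezing and under the original hypotheses.
Once the input is purified and the positions are measured, the claim follows by adding two Entropy Power Inequalities for classical random variables, one conditioned on the memory and the other on the purifying system.
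We prove these by rotating two independent copies of an almost optimal input.
The only deep ingredient is the data-processing inequality.
The proof needs no heat semigroup, no Fisher information, no Gaussian states, and no continuity or asymptotic estimate for the entropy.
\end{abstract}

\section{Introduction}
Let $X$ and $Y$ be independent random variables in $\mathbb{R}^n$, and let $S$ denote the Shannon differential entropy.
In its linear form, the Entropy Power Inequality \cite{shannon,stam,cover} reads
\begin{equation}\label{eq:classical}
S\left(\sqrt{\lambda}\,X+\sqrt{1-\lambda}\,Y\right)\ge\lambda\,S(X)+(1-\lambda)\,S(Y)\;,\qquad 0\le\lambda\le1\;.
\end{equation}
In quantum optics, two $n$-mode signals $A$ and $B$ are combined into an output $C$ by a beam-splitter ($0\le\eta\le1$) or by a squeezing ($\eta\ge1$).
De Palma and Trevisan \cite{DT} proved that, whenever the signals are conditionally independent given a quantum memory $M$, the conditional von Neumann entropies obey
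\begin{equation}\label{eq:intro}
\exp\frac{S(C|M)}{n}\ge\eta\exp\frac{S(A|M)}{n}+|1-\eta|\exp\frac{S(B|M)}{n}\;.
\end{equation}
They also showed that the bound cannot be improved.
The version without memory goes back to \cite{KS,DMG}, and the conditional problem was posed by K\"onig \cite{koenig}, who obtained a linear inequality for Gaussian states.
This paper contains a new proof of \eqref{eq:intro} and of its linear form (Theorem~\ref{thm:main}).

Every earlier proof of \eqref{eq:intro} known to us evolves the inputs with the heat semigroup.
The proof of \cite{DT} establishes the continuity and the concavity of the conditional entropy along the evolution, a de Bruijn identity, a Stam inequality for the conditional Fisher information, and the behaviour of the conditional entropy at large times.
The last step rests in turn on an extremality theorem for Gaussian channels.
The generalizations \cite{DTssa,FD}, and the variants where one or both inputs are classical \cite{DH,DP}, use the same method.
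The recent preprints on the Entropy Photon-number Inequality \cite{epni} and on the quantum sharp Young inequality \cite{QX} concern independent inputs without memory.
The short transport proof of \eqref{eq:classical} \cite{rioul} has, to our knowledge, no version with a quantum memory.

Our proof uses none of these results, and has two steps:
\begin{itemize}
\item We prove \eqref{eq:classical} with all the entropies conditioned on a quantum memory (Theorem~\ref{thm:cq}).
Let $\mu$ be the infimum of the difference between the two sides, which is easily seen to be finite.
We show that we may assume orthogonal combinations of two copies of $Y$ to be almost independent.
The subadditivity of the entropy then gives $\mu\ge\mu/2$, that is, $\mu\ge0$.
\item We purify $ABM$ with a system $R$ and measure the positions.
Each quantum conditional entropy becomes a difference of two conditional entropies of the outcome (Lemma~\ref{lem:homodyne}).
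The inequality \eqref{eq:intro} follows by applying the first step once with the memory $M$ and once with the memory $R$.
\end{itemize}

Rotating two copies of an optimizer is a known device \cite{lieb,carlen}.
It was brought to information theory by Geng and Nair \cite{GN}, and the closest precedent of our first step is its application to classical Entropy Power Inequalities in \cite{AJN}.
In that approach, one proves that an optimizer exists and then that it is Gaussian.
Mahvari and Kramer \cite{MK} work with almost optimal distributions instead, through a stability theorem for the Kac--Bernstein characterization of Gaussians.
With a quantum memory, even the exact characterization is a substantial theorem \cite{HZH}.
Our argument stays short because it needs neither an optimizer nor any characterization of Gaussians, and never takes a limit of states.
To our knowledge, this way of concluding and the reduction in the second step are new.
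Other borrowed ideas are credited where they appear.

Section~\ref{sec:prelim} fixes the setting and lists the standard facts that we use.
Sections~\ref{sec:rot} and~\ref{sec:cq} contain the first step, Section~\ref{sec:main} the second, and Section~\ref{sec:concl} the conclusions.
Appendix~\ref{app} checks that all the entropies involved are finite.

\section{Gaussian quantum systems and classical variables}\label{sec:prelim}
\subsection{Beam-splitter and squeezing}
An $n$-mode Gaussian quantum system \cite{holevo} has Hilbert space $L^2(\mathbb{R}^n)$, positions $\hat{Q}=(\hat{Q}^1,\ldots,\hat{Q}^n)$, momenta $\hat{P}=-i\nabla$ and Hamiltonian $\hat{H}=(|\hat{Q}|^2+|\hat{P}|^2-n)/2$.
The beam-splitter and the squeezing are the unitary operators $\hat{U}_\eta:AB\to CD$ that change the position variables according to
\begin{equation}\label{eq:U}
\hat{U}_\eta^\dag\,\hat{Q}_C\,\hat{U}_\eta=\sqrt{\eta}\,\hat{Q}_A+\sqrt{|1-\eta|}\,\hat{Q}_B\;,\qquad
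\hat{U}_\eta^\dag\,\hat{Q}_D\,\hat{U}_\eta=\mp\sqrt{|1-\eta|}\,\hat{Q}_A+\sqrt{\eta}\,\hat{Q}_B\;,
\end{equation}
with the upper sign for $0\le\eta\le1$ and the lower sign for $\eta\ge1$.
In both cases this linear map has determinant one, and the momenta transform with its inverse transpose.

\subsection{Entropy of classical-quantum systems}
Let $V$ be a random variable in $\mathbb{R}^d$ with density $p$, and let $K$ be a quantum system whose state given $V=v$ is $\hat{\rho}_v$.
With $S(\hat{\rho})=-\mathrm{Tr}[\hat{\rho}\ln\hat{\rho}]$, their joint entropy is
\begin{equation}\label{eq:defS}
S(VK):=S(V)+\int S(\hat{\rho}_v)\,p(v)\,\mathrm{d}v\;,\qquad S(V):=-\int p(v)\ln p(v)\,\mathrm{d}v\;.
\end{equation}
From now on, a \emph{system} may have a classical part, a quantum part, or both.
As usual,
\begin{equation}
S(E|G):=S(EG)-S(G)\;,\qquad I(E:F|G):=S(E|G)-S(E|FG)\;.
\end{equation}

\begin{definition}[regular state]
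A joint state of finitely many systems is regular if each quantum part has finite entropy, and the vector $V$ of all the classical variables has finite variance $\mathbb{E}|V-\mathbb{E}V|^2$ and a density with $S(V)>-\infty$.
\end{definition}

All the states below are regular, so that all their entropies are finite (Lemma~\ref{lem:finite}) and the chain rules hold by definition.
We use three standard facts.
\begin{enumerate}
\item[(a)] \emph{Data processing.}
Discarding a part of $F$, measuring it, or applying a linear map to its classical variables cannot decrease $S(E|FG)$.
Hence $I(E:F|G)$ is nonnegative, and cannot increase under such operations on $E$ or on $F$.
This is the monotonicity of the relative entropy \cite{uhlmann,OP} applied to the mutual information $S(E)-S(E|FG)$; see \cite{furrer} for classical-quantum systems with continuous variables.
\item[(b)] \emph{Additivity and change of variables.}
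The entropy is additive on independent systems.
If $L$ is an invertible matrix, replacing $V$ with $LV$ adds $\ln|\det L|$ to \eqref{eq:defS}.
\item[(c)] \emph{Boundedness.}
For fixed dimension and variance, $S(V)$ is bounded from above \cite{cover}.
\end{enumerate}

\section{Rotations of two copies}\label{sec:rot}
In this Section, we study the effect of rotations on two copies of a pair of random variables with memory.
The dimension $n$ is fixed throughout.

\begin{definition}[admissible triple and deficit]
A triple $\tau=(X,Y,M)$, where $X$ and $Y$ are random variables in $\mathbb{R}^n$ and $M$ is a system, is admissible if its state is regular and $I(X:Y|M)=0$.
For $0\le\lambda\le1$, its deficit is
\begin{equation}
\delta_\lambda(\tau):=S\left(\left.\sqrt{\lambda}\,X+\sqrt{1-\lambda}\,Y\right|M\right)-\lambda\,S(X|M)-(1-\lambda)\,S(Y|M)\;.
\end{equation}
We call $\mu$ the infimum of $\delta_\lambda(\tau)$ over all the admissible $\tau$ and all $0\le\lambda\le1$.
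\end{definition}

We have $\delta_0=\delta_1=0$.
For $0<\lambda<1$, conditioning also on $Y$ bounds the first term of the deficit from below by $S(X|M)+\frac{n}{2}\ln\lambda$, while conditioning also on $X$ bounds it by $S(Y|M)+\frac{n}{2}\ln(1-\lambda)$.
Averaging the two bounds with weights $\lambda$ and $1-\lambda$ gives
\begin{equation}\label{eq:mu}
-\frac{n}{2}\ln2\le\mu\le0\;.
\end{equation}

Given an admissible $\tau$, let $(X',Y',M')$ be an independent copy, let $N:=MM'$, and define for any angle $\theta$
\begin{equation}
Y_\theta:=\cos\theta\;Y+\sin\theta\;Y'\;,\qquad Y_\theta^\perp:=Y_{\theta+\pi/2}\;,
\end{equation}
and likewise $X_\theta$ and $X_\theta^\perp$.
From (b),
\begin{equation}\label{eq:copies}
S(Y_\theta Y_\theta^\perp|N)=2\,S(Y|M)\;,\qquad I(X_\theta X_\theta^\perp:Y_\theta Y_\theta^\perp|N)=I(XX':YY'|N)=0\;.
\end{equation}

\begin{lemma}[rotation of both inputs]\label{lem:doubling}
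For any admissible $\tau$ and any $\theta$, the triples
\begin{equation}
\tau_\theta:=(X_\theta,\,Y_\theta,\,N)\;,\qquad\tau_\theta^\perp:=(X_\theta^\perp,\,Y_\theta^\perp,\,X_\theta Y_\theta N)
\end{equation}
are admissible, and for any $0\le\lambda\le1$
\begin{align}
S(Y_\theta|N)+S(Y_\theta^\perp|X_\theta Y_\theta N)&=2\,S(Y|M)\;,\label{eq:conserved}\\
\delta_\lambda(\tau_\theta)+\delta_\lambda(\tau_\theta^\perp)&\le2\,\delta_\lambda(\tau)\;.\label{eq:decrease}
\end{align}
\end{lemma}
\begin{remark}
This is the usual chain-rule step of the rotation method \cite{GN,AJN}, which is not affected by the presence of a quantum memory.
\end{remark}
\begin{proof}
The chain rule splits the mutual information in \eqref{eq:copies} into four nonnegative terms,
\begin{equation}
0=I(X_\theta:Y_\theta|N)+I(X_\theta^\perp:Y_\theta|X_\theta N)+I(X_\theta:Y_\theta^\perp|Y_\theta N)+I(X_\theta^\perp:Y_\theta^\perp|X_\theta Y_\theta N)\;,
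\end{equation}
which must all vanish.
The first and the last give the admissibility.
The third gives $S(Y_\theta^\perp|X_\theta Y_\theta N)=S(Y_\theta^\perp|Y_\theta N)$, hence \eqref{eq:conserved}, and the second gives the analogous identity for $X$.
For $Z:=\sqrt{\lambda}\,X+\sqrt{1-\lambda}\,Y$, the rotated variable $Z_\theta$ is a linear function of $X_\theta Y_\theta$, so (a) implies
\begin{equation}
S(Z_\theta|N)+S(Z_\theta^\perp|X_\theta Y_\theta N)\le S(Z_\theta|N)+S(Z_\theta^\perp|Z_\theta N)=2\,S(Z|M)\;.
\end{equation}
Subtracting the identities for $X$ and $Y$ with weights $\lambda$ and $1-\lambda$ yields \eqref{eq:decrease}.
\end{proof}

On average over the two new triples, the deficit does not grow and the conditional entropy of $Y$ is conserved.
If we add to the deficit a strictly concave function of this entropy, then near the infimum the entropy must split almost evenly.

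\begin{lemma}[almost independent rotations]\label{lem:select}
For any admissible $\sigma$, any $0\le\lambda\le1$ and any $\epsilon>0$, there is an admissible $\tau=(X,Y,M)$ such that $\delta_\lambda(\tau)\le\delta_\lambda(\sigma)+\epsilon$ and
\begin{equation}\label{eq:almost}
I(Y_\theta:Y_\theta^\perp|N)\le\epsilon\qquad\text{for every }\theta\;.
\end{equation}
\end{lemma}
\begin{remark}
The splitting of a conserved entropy between two branches is familiar from channel polarization \cite{arikan}.
Testing the minimizer of a penalized entropy functional against sums and conditioned sums is the strategy of \cite{GGMT}.
\end{remark}
\begin{proof}
Let $\mathcal{C}$ be the class of the admissible triples whose second variable has the same variance as that of $\sigma$.
If $\tau$ belongs to $\mathcal{C}$, so do $\tau_\theta$ and $\tau_\theta^\perp$.
Since $S(Y|M)\le S(Y)$, by (c) there is a constant $s$ such that $\ell(\tau):=s-S(Y|M)\ge1$ on $\mathcal{C}$.
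Fix $\kappa>0$ with $\kappa\ln\ell(\sigma)\le\epsilon$, and set
\begin{equation}
\Psi(\tau):=\delta_\lambda(\tau)+\kappa\ln\ell(\tau)\ge\mu\;,\qquad\tau\in\mathcal{C}\;.
\end{equation}
Given $\zeta>0$, choose $\tau\in\mathcal{C}$ with $\Psi(\tau)\le\inf_{\mathcal{C}}\Psi+\zeta$ and $\Psi(\tau)\le\Psi(\sigma)$.
The second condition implies both $\delta_\lambda(\tau)\le\delta_\lambda(\sigma)+\epsilon$ and $\ell(\tau)\le\ell_*:=\mathrm{e}^{(\Psi(\sigma)-\mu)/\kappa}$.

Let $d_\theta:=S(Y_\theta|N)-S(Y|M)$.
By \eqref{eq:conserved}, $\ell(\tau_\theta)=\ell(\tau)-d_\theta$ and $\ell(\tau_\theta^\perp)=\ell(\tau)+d_\theta$, so that \eqref{eq:decrease} gives
\begin{equation}
-2\,\zeta\le\Psi(\tau_\theta)+\Psi(\tau_\theta^\perp)-2\,\Psi(\tau)\le\kappa\ln\left(1-\frac{d_\theta^2}{\ell(\tau)^2}\right)\le-\frac{\kappa\,d_\theta^2}{\ell_*^2}\;.
\end{equation}
Since $\kappa$ and $\ell_*$ do not depend on $\zeta$, for $\zeta$ small enough we have $|d_\theta|\le\epsilon/2$ for every $\theta$.
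Finally, $I(Y_\theta:Y_\theta^\perp|N)=d_\theta+d_{\theta+\pi/2}$ by \eqref{eq:copies}.
\end{proof}

The property \eqref{eq:almost} lets us rotate $Y$ alone, while $X$ stays fixed.

\begin{lemma}[rotation of one input]\label{lem:zeno}
Let $\tau$ be an admissible triple satisfying \eqref{eq:almost}.
Let $0<\lambda<1$ and $|\theta|\le\pi/2$, let $k\ge2$ be an integer, and let $c:=\cos^k(\theta/k)$.
Then,
\begin{equation}
S\left(\left.\sqrt{\lambda}\,X+c\,\sqrt{1-\lambda}\,Y_\theta\right|N\right)\le S\left(\left.\sqrt{\lambda}\,X+\sqrt{1-\lambda}\,Y\right|M\right)+k\,\epsilon\;.
\end{equation}
\end{lemma}
\begin{remark}
The geometry is that of the quantum Zeno effect \cite{AV}: many slightly tilted projections rotate a vector with almost no loss of length.
\end{remark}
\begin{proof}
Let $\beta:=\theta/k$ and $U_j:=\sqrt{\lambda}\,X+(\cos\beta)^j\sqrt{1-\lambda}\,Y_{j\beta}$ for $j=0,\ldots,k$.
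From (a), \eqref{eq:copies} and \eqref{eq:almost},
\begin{equation}
I(U_j:Y_{j\beta}^\perp|N)\le I(XY_{j\beta}:Y_{j\beta}^\perp|N)=I(Y_{j\beta}:Y_{j\beta}^\perp|N)\le\epsilon\;.
\end{equation}
Since $Y_{(j-1)\beta}=\cos\beta\;Y_{j\beta}-\sin\beta\;Y_{j\beta}^\perp$, the difference $U_j-U_{j-1}$ is a multiple of $Y_{j\beta}^\perp$.
Therefore,
\begin{equation}
S(U_j|N)-\epsilon\le S(U_j|Y_{j\beta}^\perp N)=S(U_{j-1}|Y_{j\beta}^\perp N)\le S(U_{j-1}|N)\;.
\end{equation}
We conclude by summing over $j=1,\ldots,k$, since $S(U_0|N)=S(U_0|M)$.
\end{proof}

\section{Entropy Power Inequality with quantum conditioning}\label{sec:cq}
In this Section, we show that the deficit is never negative.

\begin{theorem}[Entropy Power Inequality with quantum conditioning]\label{thm:cq}
For any admissible triple $(X,Y,M)$, any real $a,b\neq0$ and any $0<\lambda<1$,
\begin{equation}\label{eq:cq}
S(aX+bY|M)\ge\lambda\,S(X|M)+(1-\lambda)\,S(Y|M)+\frac{n}{2}\left(\lambda\ln\frac{a^2}{\lambda}+(1-\lambda)\ln\frac{b^2}{1-\lambda}\right)\;.
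\end{equation}
\end{theorem}
\begin{remark}
De Palma \cite{DP} obtained this inequality with the heat semigroup, assuming that the state of the memory depends continuously on the values of $X$ and $Y$.
The use of subadditivity in \eqref{eq:sub} below is modelled on the well-known proof of \eqref{eq:classical} for $\lambda=1/2$ and symmetric variables, see e.g.\ \cite[Section XI]{WM}.
\end{remark}
\begin{proof}
By (b), the claim says that the triple $(aX/\sqrt{\lambda},\,bY/\sqrt{1-\lambda},\,M)$ has nonnegative deficit, so it is enough to prove that $\mu\ge0$.

Let $\sigma$ be any admissible triple, and let $0<\lambda\le1/2$.
Fix $\epsilon>0$ and $k\ge2$, and let now $\tau=(X,Y,M)$ be the triple provided by Lemma~\ref{lem:select}.
Define $0<\theta\le\pi/2$ by $\sin\theta=1/\sqrt{2(1-\lambda)}$, and let $c:=\cos^k(\theta/k)$.
This angle is chosen so that
\begin{equation}
U_\pm:=\sqrt{\lambda}\,X+c\,\sqrt{1-\lambda}\,Y_{\pm\theta}=\frac{V\pm c\,Y'}{\sqrt{2}}\;,\qquad V:=\sqrt{2\lambda}\,X+\sqrt{1-2\lambda}\;c\,Y\;.
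\end{equation}
Hence $(U_+,U_-)$ is an orthogonal transformation of $(V,cY')$.
We apply in turn Lemma~\ref{lem:zeno}, subadditivity, (b), and the bound $\delta_{2\lambda}(X,cY,M)\ge\mu$:
\begin{align}\label{eq:sub}
2\,S\left(\left.\sqrt{\lambda}\,X+\sqrt{1-\lambda}\,Y\right|M\right)+2\,k\,\epsilon&\ge S(U_+|N)+S(U_-|N)\nonumber\\
&\ge S(U_+U_-|N)\nonumber\\
&=S(V|M)+S(cY|M)\nonumber\\
&\ge\mu+2\,\lambda\,S(X|M)+2\,(1-\lambda)\,S(cY|M)\;.
\end{align}
Since $S(cY|M)=S(Y|M)+n\ln c$, this means that
\begin{equation}
\delta_\lambda(\sigma)\ge\delta_\lambda(\tau)-\epsilon\ge\frac{\mu}{2}-(k+1)\,\epsilon+(1-\lambda)\,n\ln\cos^k\frac{\theta}{k}\;.
\end{equation}
Letting first $\epsilon\to0$ and then $k\to\infty$, we get $\delta_\lambda(\sigma)\ge\mu/2$.
The same bound holds for $1/2\le\lambda<1$ by exchanging the two variables, and for $\lambda=0,1$ because $\mu\le0$.
Taking the infimum gives $\mu\ge\mu/2$.
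Since $\mu$ is finite by \eqref{eq:mu}, $\mu\ge0$.
\end{proof}

\section{Quantum conditional Entropy Power Inequality}\label{sec:main}
In this Section, we pass from classical variables to Gaussian quantum systems through the following identity.

\begin{lemma}[conditional entropy from a position measurement]\label{lem:homodyne}
Let $KEF$ be in a pure state, where $K$ is a Gaussian quantum system, and let $V$ be the outcome of the measurement of the positions of $K$.
If the state of $VEF$ is regular, then
\begin{equation}
S(K|E)=S(V|E)-S(V|F)\;.
\end{equation}
\end{lemma}
\begin{remark}
This is the expression of the coherent information as a difference of two Holevo quantities, due to Schumacher and Westmoreland \cite{SW}.
\end{remark}
\begin{proof}
The pure state is a wave function $v\mapsto\psi(v)$ with values in the Hilbert space of $EF$.
Given $V=v$, the system $EF$ is in the pure state $\psi(v)/\|\psi(v)\|$, whose two marginals have equal entropy.
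Hence $S(VE)=S(VF)$, and $S(V|E)-S(V|F)=S(F)-S(E)=S(KE)-S(E)$.
\end{proof}

\begin{theorem}[quantum conditional Entropy Power Inequality \cite{DT}]\label{thm:main}
Let $A$ and $B$ be $n$-mode Gaussian quantum systems and $M$ a quantum system, in a joint state $\hat{\rho}_{ABM}$ with
\begin{equation}\label{eq:hyp}
\mathrm{Tr}\left[\left(\hat{H}_A+\hat{H}_B\right)\hat{\rho}_{AB}\right]<\infty\;,\qquad S(M)<\infty\;,\qquad I(A:B|M)=0\;.
\end{equation}
For $\eta\ge0$, let $\hat{\rho}_{CM}:=\mathrm{Tr}_D[\hat{U}_\eta\,\hat{\rho}_{ABM}\,\hat{U}_\eta^\dag]$.
Then, for every $0\le\lambda\le1$,
\begin{equation}\label{eq:linear}
S(C|M)\ge\lambda\,S(A|M)+(1-\lambda)\,S(B|M)+n\,\Gamma\;,\qquad\Gamma:=\lambda\ln\frac{\eta}{\lambda}+(1-\lambda)\ln\frac{|1-\eta|}{1-\lambda}\;,
\end{equation}
where a term of $\Gamma$ with zero weight is understood to vanish.
Moreover,
\begin{equation}\label{eq:main}
\exp\frac{S(C|M)}{n}\ge\eta\exp\frac{S(A|M)}{n}+|1-\eta|\exp\frac{S(B|M)}{n}\;.
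\end{equation}
\end{theorem}
\begin{proof}
For $\eta=0,1$ the output is one of the inputs and both claims are trivial, so let $\eta\neq0,1$.
Since $\Gamma$ is continuous in $\lambda$, we may also take $0<\lambda<1$.

Let $R$ purify $ABM$, and let $X$ and $Y$ be the outcomes of the measurements of the positions of $A$ and $B$.
By \eqref{eq:U}, applying $\hat{U}_\eta$ and then measuring the positions of $C$ and $D$ produces, jointly with $MR$, the variables
\begin{equation}
Z:=\sqrt{\eta}\,X+\sqrt{|1-\eta|}\,Y\;,\qquad W:=\mp\sqrt{|1-\eta|}\,X+\sqrt{\eta}\,Y\;.
\end{equation}
All the states that arise are regular by Lemmas~\ref{lem:finite} and~\ref{lem:energy}.
Complementary parts of a pure state have equal entropy, hence $I(A:B|R)=I(A:B|M)=0$.
By (a), both $(X,Y,M)$ and $(X,Y,R)$ are then admissible.

For the inputs, conditional independence, Lemma~\ref{lem:homodyne} and (a) give
\begin{subequations}\label{eq:inputs}
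\begin{align}
S(A|M)&=S(A|BM)=S(X|BM)-S(X|R)\le S(X|M)-S(X|R)\;,\\
S(B|M)&=S(B|AM)=S(Y|AM)-S(Y|R)\le S(Y|M)-S(Y|R)\;.
\end{align}
\end{subequations}
For the output, we apply Lemma~\ref{lem:homodyne} to the pure state of $CDMR$ and then measure $D$:
\begin{align}\label{eq:output}
S(C|M)&=S(Z|M)-S(Z|DR)\nonumber\\
&\ge S(Z|M)-S(Z|WR)\nonumber\\
&=S(Z|M)+S(W|R)-S(X|R)-S(Y|R)\;.
\end{align}
The last line uses $S(ZW|R)=S(XY|R)=S(X|R)+S(Y|R)$, since \eqref{eq:U} has determinant one.
Theorem~\ref{thm:cq}, with parameter $\lambda$ for $Z$ and $1-\lambda$ for $W$, gives
\begin{subequations}
\begin{align}
S(Z|M)&\ge\lambda\,S(X|M)+(1-\lambda)\,S(Y|M)+n\,\Gamma/2\;,\\
S(W|R)&\ge(1-\lambda)\,S(X|R)+\lambda\,S(Y|R)+n\,\Gamma/2\;.
\end{align}
\end{subequations}
Inserting both bounds in \eqref{eq:output}, we obtain
\begin{equation}
S(C|M)\ge\lambda\,\bigl(S(X|M)-S(X|R)\bigr)+(1-\lambda)\,\bigl(S(Y|M)-S(Y|R)\bigr)+n\,\Gamma\;,
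\end{equation}
which together with \eqref{eq:inputs} proves \eqref{eq:linear}.
The inequality \eqref{eq:main} is the case
\begin{equation}
\lambda=\frac{\eta\,\mathrm{e}^{S(A|M)/n}}{\eta\,\mathrm{e}^{S(A|M)/n}+|1-\eta|\,\mathrm{e}^{S(B|M)/n}}
\end{equation}
of \eqref{eq:linear}.
\end{proof}

\section{Conclusions}\label{sec:concl}
We have derived the bosonic conditional Entropy Power Inequality from data processing and linear changes of variables.
The proof also explains why the exponent in \eqref{eq:main} is the one of a classical variable in $\mathbb{R}^{2n}$, although only $n$ positions per input are measured.
Half of the constant $n\,\Gamma$ comes from the positions of the output as seen by the memory, and the other half from the positions of the discarded output as seen by the purifying system.

\appendix
\section{Finiteness of the entropies}\label{app}

\begin{lemma}\label{lem:finite}
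In a regular state, every collection of subsystems has finite entropy.
Regularity is preserved by taking independent copies and by applying a surjective linear map to the classical variables.
\end{lemma}
\begin{proof}
By (c), $S(V)$ is finite.
By concavity, the integral of $S(\hat{\rho}_v)$ in \eqref{eq:defS} lies between $0$ and $S(K)$, which is finite by subadditivity for any union $K$ of quantum parts.
Independent copies and invertible maps are covered by (b).
Any surjective map is an invertible map followed by the deletion of some coordinates.
If $V=(V_1,V_2)$, then $S(V_1)\ge S(V)-S(V_2)>-\infty$ by subadditivity and (c), so deleting coordinates also preserves regularity.
\end{proof}

\begin{lemma}\label{lem:energy}
In the proof of Theorem~\ref{thm:main}, each of $A$, $B$, $C$, $D$, $M$ and $R$ has finite entropy, and $(X,Y)$ has finite variance and $S(XY)>-\infty$.
\end{lemma}
\begin{proof}
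The quadratures of $C$ and $D$ are linear combinations of those of $A$ and $B$, so all four systems have finite energy.
Their entropies are finite by the Gibbs inequality $S(\hat{\rho})\le\mathrm{Tr}[\hat{H}\hat{\rho}]+\ln\mathrm{Tr}\,\mathrm{e}^{-\hat{H}}$.
Moreover, $S(R)=S(ABM)\le S(A)+S(B)+S(M)<\infty$.

Let $\psi(x,y)$ be the wave function of $ABMR$, with values in the Hilbert space of $MR$, so that $(X,Y)$ has density $p=\|\psi\|^2$.
Finite energy means that $p$ has finite second moments and that $\nabla\psi$ is square integrable.
Since $|\nabla\sqrt{p}|\le\|\nabla\psi\|$, the function $\sqrt{p}$ belongs to the Sobolev space $H^1(\mathbb{R}^{2n})$, which embeds in $L^{2+2r}(\mathbb{R}^{2n})$ for some $r>0$ \cite[Chapter 8]{LL}.
Therefore, $-S(XY)=\int p\ln p\le\frac{1}{r}\int p^{1+r}<\infty$.
\end{proof}

\end{document}
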